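# Lattice Yang–Mills beyond the Bakry–Émery threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Zhu and Zhu proved uniqueness, exponential ergodicity, a log-Sobolev inequality and a mass gap for $SU(N)$ lattice Yang–Mills theory when the 't Hooft coupling satisfies $|\beta|<1/(16(d-1))$. We prove these conclusions in a range at least twice as large in every dimension. As $d\to\infty$, we prove them for $|\beta|\le(2-o(1))(1-N^{-2})/(d-1)$, uniformly in $N$. For $SU(2)$ we find the asymptotically exact threshold for a dimension-free log-Sobolev inequality. Our lower bound on the mass gap does not depend on $N$. We also treat $SO(N)$.

## 1. Results

### 1.1 Setting

Let $G=SU(N)$ with $N\ge2$, or $G=SO(N)$ with $N\ge3$, and let $\mathfrak g$ be its Lie algebra. We use the inner product $\langle X,Y\rangle=\operatorname{Re}\operatorname{Tr}XY^*$, its norm $|\cdot|$, and the induced Riemannian distance $\rho$ on $G$. The operator norm is $\|\cdot\|$, and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. For an orthonormal basis $(T_\alpha)$ of $\mathfrak g$,
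$$\sum_\alpha T_\alpha^2=-N\gamma\mathbf 1,\qquad \operatorname{Ric}(X,X)=\tfrac14\sum_\alpha|[T_\alpha,X]|^2=N\kappa|X|^2,$$
where
$$(\gamma,\kappa)=\Big(1-\frac1{N^2},\frac12\Big)\ \text{ for }SU(N),\qquad (\gamma,\kappa)=\Big(\frac{N-1}{2N},\frac{N-2}{4N}\Big)\ \text{ for }SO(N).$$
In all cases $\frac13\le\gamma\le1$, $\kappa\ge\frac1{12}$ and $\operatorname{diam}G\le2\pi\sqrt N$.

Let $d\ge2$ and $L\ge3$, and let $\mathcal E$ be the set of positively oriented edges of $(\mathbb Z/L\mathbb Z)^d$. For $Q\in G^{\mathcal E}$ put $Q_{e^{-1}}=Q_e^*$. The Yang–Mills measure is
$$d\mu_L\propto e^{S}\,dQ,\qquad S=N\beta\sum_p\operatorname{Re}\operatorname{Tr}Q_p,$$
with each plaquette counted once. Each edge lies in $n=2(d-1)$ plaquettes, and we set
$$h=n|\beta|=2(d-1)|\beta|.$$

The Langevin semigroup $P_t$, on the torus or on $\mathbb Z^d$, has generator $\mathcal L=N^{-1}(\Delta+\nabla S\cdot\nabla)$. Our time $t$ is time $t/N$ in [SZZ].

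We say that **LSI($\lambda$)** holds if
$$\operatorname{Ent}_{\mu_L}(f^2)\le\frac2{\lambda N}\,\mu_L(|\nabla f|^2)\qquad\text{for all }L\ge3\text{ and all smooth }f.\tag{1}$$

### 1.2 Previous results

Osterwalder and Seiler [OS] proved a mass gap in a range of $\beta$ that shrinks with $N$. Shen, Zhu and Zhu [SZZ, Theorems 1.2 and 1.4, Corollaries 1.5 and 1.6] proved uniqueness, exponential ergodicity, (1), large-$N$ factorization and a mass gap when
$$|\beta|<\frac{\kappa}{8(d-1)}.\tag{2}$$
Their lower bound on the mass tends to zero as $N\to\infty$.

To my knowledge, (2) is still the best $N$-uniform range for these conclusions when $d\ge3$. Later work goes in other directions:

- Cao, Nissim and Sheffield [CNS] proved the area law for $0\le\beta<\kappa/(4(d-1))$, for groups with nontrivial centre.
- Nissim [Ni] proved a mass gap for $U(N)$ at small $N$-independent $\beta$.
- Piazza and Shen [PS] proved a log-Sobolev inequality at all $\beta$ when $d=2$, with an $N$-dependent constant.
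- Shen [Sh] proved a mass gap for anisotropic models in which the couplings outside a set of disjoint coordinate planes are $O(N^{-2})$.

### 1.3 New results

For $z\ge0$ let $\nu_z$ be the probability measure on $G$ with Haar density proportional to $e^{Nz\operatorname{Re}\operatorname{Tr}U}$. By symmetry its mean is $M(z)\mathbf 1$, where $M$ is real, continuous and strictly increasing, with $M(0)=0$. Define
$$h_G=\inf_{z>0}\frac z{M(z)^3}.$$
For $SU(2)$, $M(z)=I_2(4z)/I_1(4z)$ is a ratio of modified Bessel functions, and $h_G\approx3.35$. The proofs use only $h_{SU(2)}<4$, which follows from $M(5/4)>0.7$.

**Theorem 1.**

**(A)** Let $d\ge2$ and suppose that
$$|\beta|<\frac{\kappa(d+2)}{4d^2}.$$
Then LSI($\lambda$) holds with $\lambda^{-1}=\lambda_0^{-1}+4d/\kappa$, where $\lambda_0=\kappa(1+2/d)-4d|\beta|$.

**(B)** For each $\varepsilon\in(0,1)$ there are $d_0$ and $\lambda>0$, depending only on $\varepsilon$, such that LSI($\lambda$) holds for every $G$ whenever $d\ge d_0$ and $h\le4(1-\varepsilon)\gamma$, that is,
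$$|\beta|\le(1-\varepsilon)\frac{2\gamma}{d-1}.$$

**(C)** For $G=SU(2)$, statement (B) holds under the condition $h\le(1-\varepsilon)h_G$.

**(D)** Fix $G$ and $h>h_G$, and let $\beta=h/n$. If LSI($\lambda$) holds, then $\lambda\le C(G,h)\,d^{-1/2}$.

The next theorem gives the remaining conclusions of [SZZ] in ranges (A)–(C). Fix $\zeta>1$. Let $\mathcal W$ be the quadratic Wasserstein distance for the squared metric $\sum_e\zeta^{-|e|}\rho(Q_e,Q_e')^2$ on configurations on $\mathbb Z^d$, where $|e|$ is the distance from $e$ to the origin. Call two edges adjacent if they lie in a common plaquette. Put $\|f\|_*^2=\sum_e\sup|\nabla_ef|^2$.

**Theorem 2.** Suppose that LSI($\lambda$) holds.

1. The dynamics on $\mathbb Z^d$ has a unique invariant measure $\mu$. It is the unique Gibbs measure, and $\mu_L\to\mu$.
2. For every initial law $\nu$, we have $\mathcal W(\nu P_t,\mu)\le C\sqrt N e^{-ct}$. The constants $C,c>0$ depend only on $\lambda,d,h,\zeta$.
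3. The measure $\mu$ satisfies (1) for smooth cylinder functions. For each loop $\ell$, $\operatorname{Var}_\mu(\operatorname{tr}Q_\ell)\le2|\ell|^2/(\lambda N^2)$.
4. If smooth cylinder functions $f,g$ depend on sets of edges at graph distance $R$, then
$$|\operatorname{Cov}_\mu(f,g)|\le\frac2{\lambda N}\exp\Big(-\frac{\lambda R}{2\lambda+22h}\Big)\|f\|_*\|g\|_*.$$

Range (A) exceeds (2) by the factor $2(d+2)(d-1)/d^2\ge2$. Range (B) exceeds it by $16(1-\varepsilon)\gamma/\kappa$, and $16\gamma/\kappa\to32$ as $N\to\infty$. For $SU(N)$ the thresholds for $|\beta|$ compare as follows.

| | [SZZ] | This paper |
|---|---|---|
| $d=3$ | $1/32$ | $5/72$ |
| $d=4$ | $1/48$ | $3/64$ |
| $d\to\infty$ | $\sim 1/(16d)$ | $\sim 2(1-N^{-2})/d$ |
| $d\to\infty$, $N=2$ | $\sim 1/(16d)$ | $\sim h_G/(2d)\approx1.68/d$ |

By (D), the threshold in (C) is sharp. The Gross–Witten–Wadia formula [GW, Wd] gives $M(2)\to3/4$ for large unitary groups. So at large $N$ the constant $2$ in (B) cannot be raised above $64/27\approx2.37$.

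Sharpness here concerns the dimension-free constant. I do not claim non-uniqueness above $h_G$, and I have not computed $d_0$.

**Method.** Part (A) combines a new bound on $\operatorname{Hess}S$ with the extra curvature of the space of gauge orbits. The idea that this curvature should produce a mass goes back to Singer [Si]; see also [MMM].

For (B) and (C), we average Bochner's formula along the dynamics. We compare the dynamics, from an arbitrary initial configuration, with a mean-field system in which every link loses its mean. Mean-field theory for lattice gauge fields is classical in physics [DZ], and the comparison uses the coupling of [Sz]. The main difficulty is to make it uniform in $N$.

## 2. Preliminaries

Write $H$ for relative entropy, $I$ for relative Fisher information, and $W_2$ for the Riemannian Wasserstein distance on $G^{\mathcal E}$. The reference measure is $\mu_L$ unless stated otherwise. We use the following standard facts.

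**(F1)** [BGL] Bochner's formula reads $\mathcal L|\nabla f|^2-2\langle\nabla f,\nabla\mathcal Lf\rangle=\frac2N\Gamma_2(f)$, where
$$\Gamma_2(f)=|\operatorname{Hess}f|^2+N\kappa|\nabla f|^2-\operatorname{Hess}S(\nabla f,\nabla f).$$
If $\nu_t=(P_tu)\mu_L$ for a smooth positive density $u$, then
$$\frac d{dt}H(\nu_t)=-\frac1NI(\nu_t),\qquad \frac d{dt}I(\nu_t)=-\frac2N\int\Gamma_2(\log P_tu)\,d\nu_t.$$
Inequality (1) is equivalent to $H\le I/(2\lambda N)$. Haar measure on any power of $G$ satisfies it with $\lambda=\kappa$.

**(F2)** [OV, V] Inequality (1) implies $W_2(\nu,\mu_L)^2\le2H(\nu)/(\lambda N)$. If $\operatorname{Ric}-\operatorname{Hess}S\ge-K$, the HWI inequality holds:
$$H(\nu)\le W_2(\nu,\mu_L)\sqrt{I(\nu)}+\tfrac K2W_2(\nu,\mu_L)^2.$$
Also, $W_2(\nu,\nu P_T)\le N^{-1}\int_0^T\sqrt{I(\nu P_t)}\,dt$.

**(F3)** [Ku] If $|\nabla P_Tf|^2\le c^2P_T|\nabla f|^2$ for all smooth $f$, then $W_2(\nu P_T,\nu'P_T)\le c\,W_2(\nu,\nu')$ for all $\nu,\nu'$.

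A *staple* of $e$ is a three-edge path with the same initial and final vertices as $e$, running around a plaquette that contains $e$. Two distinct edges lie in at most one common plaquette, so the $n$ staples of $e$ are edge-disjoint. Let $A_e(Q)$ be $\beta$ times the sum of their holonomies. The orthogonal projection onto $\mathfrak g$ (from real matrices, in the case of $SO(N)$) is
$$\Pi Z=\tfrac12(Z-Z^*)-\tfrac12\operatorname{tr}(Z-Z^*)\mathbf 1.$$
With independent standard Brownian motions $B_e$ in $\mathfrak g$, the dynamics is
$$dQ_e=\sqrt{2/N}\,\circ dB_e\,Q_e+w_eQ_e\,dt,\qquad w_e=\Pi\big(A_e(Q)Q_e^*\big).\tag{3}$$

Put $J_{ea}=|\beta|\cdot\#\{p:\ p\ni e,a\}$. This matrix is symmetric with row sums $4h$, and
$$|w_e(Q)-w_e(Q')|\le\sum_aJ_{ea}\,\rho(Q_a,Q_a').\tag{4}$$
If $G$-valued processes $U,U'$ solve equations of the form (3), with the same noise and with drifts $w,w'$, then the noise cancels:
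$$d(U^*U')=U^*(w'-w)U'\,dt,\qquad \rho(U_t,U_t')\le\rho(U_0,U_0')+\int_0^t|w-w'|\,ds.\tag{5}$$

**Lemma 3.** Suppose that $k$ links start at deterministic points and solve equations of the form (3), with adapted drifts satisfying $|w_e|\le h\sqrt N$. Their joint law at time $1$ has entropy at most $C(1+h^2)N^2k$ relative to Haar measure, where $C$ is absolute.

*Proof.* By Girsanov's theorem, the entropy relative to the driftless law is at most $kh^2N^2/4$. Let $\mathsf p_t$ be the heat kernel of $N^{-1}\Delta$ on $G$. Since $\operatorname{Ric}\ge0$, the Li–Yau Harnack inequality [LY] gives
$$\mathsf p_1(x)\le2^{\dim G/2}\,e^{N\rho(x,y)^2/4}\,\mathsf p_2(y).$$
Integrating in $y$ gives $\mathsf p_1\le e^{CN^2}$. So changing the reference measure to Haar measure adds at most $CN^2k$. ∎

## 3. Every dimension: proof of Theorem 1(A)

We describe a tangent vector by elements $X_a\in\mathfrak g$ with $\dot Q_a=X_aQ_a$, for both orientations of each edge. Thus $X_{a^{-1}}=-Q_a^*X_aQ_a$. Let $\mathcal E_x$ be the set of $2d$ edges oriented away from $x$. Then
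$$\sum_x\sum_{a\in\mathcal E_x}|X_a|^2=2|X|^2.$$
For vectors $(v_a)_{a\in\mathcal E_x}$ in any Euclidean space,
$$\sum_{a,b\in\mathcal E_x}|v_a-v_b|^2=4d\sum_a|v_a|^2-2\Big|\sum_av_a\Big|^2\le4d\sum_a|v_a|^2.\tag{6}$$

**Lemma 4.** $|\operatorname{Hess}S(X,X)|\le4dN|\beta|\,|X|^2\le4hN|X|^2$.

*Proof.* Take a plaquette $a_1a_2a_3a_4$, with indices modulo $4$. Write $Q_i=Q_{a_i}$, $X_i=X_{a_i}$ and $Y_i=Q_i^*X_iQ_i$. Along the geodesic $e^{tX}Q$,
$$\dot Q_i=X_iQ_i=Q_iY_i,\qquad \ddot Q_i=X_iQ_iY_i.$$
Put $Z_i=Y_{i-1}+X_i$. Then
$$Q_{i-1}Z_iQ_iZ_{i+1}Q_{i+1}=\dot Q_{i-1}\dot Q_iQ_{i+1}+\dot Q_{i-1}Q_i\dot Q_{i+1}+Q_{i-1}\ddot Q_iQ_{i+1}+Q_{i-1}\dot Q_i\dot Q_{i+1}.$$
Multiply by $Q_{i+2}$, take the trace and sum over $i$. Each second derivative occurs once, and each pair of first derivatives occurs twice. Hence
$$\Big|\frac{d^2}{dt^2}\operatorname{Tr}Q_p\Big|=\Big|\sum_i\operatorname{Tr}\big(Q_{i-1}Z_iQ_iZ_{i+1}Q_{i+1}Q_{i+2}\big)\Big|\le\sum_i|Z_i||Z_{i+1}|\le\sum_i|Z_i|^2.$$

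Now $Z_i=X_a-X_b$, where $a=a_i$ and $b=a_{i-1}^{-1}$ leave the same vertex. Each unordered pair $\{a,b\}\subset\mathcal E_x$ is a corner of at most one plaquette. By (6), the sum over all plaquettes is at most $2d\sum_x\sum_{a\in\mathcal E_x}|X_a|^2=4d|X|^2$. ∎

Gauge transformations $(g\cdot Q)_{xy}=g_xQ_{xy}g_y^{-1}$ are isometries that preserve $S$.

**Lemma 5.** If $f$ is smooth and gauge invariant, then $|\operatorname{Hess}f|^2\ge\frac2dN\kappa|\nabla f|^2$.

*Proof.* Let $X=\nabla f$ and fix a vertex $x$. For $a,b\in\mathcal E_x$, regard the blocks $\mathsf H_{ab}$ of $\operatorname{Hess}f$ as operators on $\mathfrak g$. They satisfy $\mathsf H_{ab}^{\top}=\mathsf H_{ba}$.

For $Y\in\mathfrak g$, let $V$ be the Killing field with components $Y$ on $\mathcal E_x$ and $0$ on the other edges. Gauge invariance gives $\langle\nabla f,V\rangle=0$. Differentiating, and using the antisymmetry of $\nabla V$, gives $(\operatorname{Hess}f)V=\nabla_XV$. The $a$-component of $\nabla_XV$ is $\Pi(YX_a)=\frac12[Y,X_a]$. Therefore
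$$\sum_{b\in\mathcal E_x}\mathsf H_{ab}=K_a,\qquad\text{where } K_aY=\tfrac12[Y,X_a].$$
Here $K_a^\top=-K_a$ and $|K_a|^2=N\kappa|X_a|^2$. Transposing gives $-\langle\mathsf H_{ab},K_b\rangle=\langle\mathsf H_{ba},K_b\rangle$, so
$$\sum_{a\ne b}\langle\mathsf H_{ab},K_a-K_b\rangle=2\sum_a|K_a|^2.$$
By Cauchy–Schwarz and (6),
$$\sum_{a\ne b}|\mathsf H_{ab}|^2\ge\frac1d\sum_a|K_a|^2=\frac{N\kappa}d\sum_{a\in\mathcal E_x}|X_a|^2.$$
Distinct vertices use distinct off-diagonal blocks, so we may sum over $x$. ∎

*Proof of (A).* Lemmas 4 and 5 give $\Gamma_2(f)\ge N\lambda_0|\nabla f|^2$ for invariant $f$. If a density $u$ is invariant, so is $\log P_tu$. By (F1), $I(\nu_t)\le e^{-2\lambda_0t}I(\nu_0)$. Integrating in $t$ proves (1), with constant $\lambda_0$, for invariant functions.

For general smooth $f>0$, put $\bar f(Q)^2=\int f(g\cdot Q)^2\,dg$. Then
$$\operatorname{Ent}_{\mu_L}(f^2)=\operatorname{Ent}_{\mu_L}(\bar f^2)+\int\operatorname{Ent}_{dg}\big(f(g\cdot Q)^2\big)\,d\mu_L(Q).$$
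The function $\bar f$ is invariant, and Cauchy–Schwarz gives $\mu_L(|\nabla\bar f|^2)\le\mu_L(|\nabla f|^2)$.

The squared gradient of $g\mapsto f(g\cdot Q)$ is $\sum_x|\sum_{a\in\mathcal E_x}X_a|^2\le4d|X|^2$, where $X=(\nabla f)(g\cdot Q)$. Applying the log-Sobolev inequality for Haar measure to the second term, we obtain
$$\operatorname{Ent}_{\mu_L}(f^2)\le\frac2N\Big(\frac1{\lambda_0}+\frac{4d}\kappa\Big)\mu_L(|\nabla f|^2).$$
Functions of arbitrary sign follow by approximation. ∎

## 4. The mean-field dynamics

In Sections 4 and 5, fix $\varepsilon$ and assume the condition on $h$ in (B) or in (C). In both cases $h\le4$. Constants $C_T$ depend only on $T$, and never on $N$, $d$, $L$ or the initial configuration.

For a deterministic field $A(t)$ with $\|A(t)\|\le4$, the *one-link equation* is
$$dU=\sqrt{2/N}\,\circ dB\,U+\Pi\big(A(t)U^*\big)U\,dt.\tag{7}$$
Fix $q\in G^{\mathcal E}$ and let $Q$ solve (3) from $q$. Let $\bar Q_e$ solve (7) from $q_e$, with noise $B_e$ and field
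$$\bar A_e(t)=A_e(m(t)),\qquad m_e(t)=\mathbb E\,\bar Q_e(t),\quad m_{e^{-1}}=m_e^*.$$
Picard iteration in $m$, using (5), gives a unique solution. By Itô's formula $m$ is smooth in time. The processes $\bar Q_e$ are independent, and each has a smooth positive density for $t>0$.

Let $r(t)\le1$ be the supremum of $\|m_e(t)\|$ over all $e,q,L$, all $d\ge2$, and all $G,\beta$ allowed by the assumed condition.

**Proposition 6.** $r(t)\to0$ as $t\to\infty$.

We prove this in Sections 4.2 and 4.3.

### 4.1 Dependence on the noise

Let $D$ be the Malliavin derivative [Nu], and let $D^a$ be its component along $B_a$. For a random complex $N\times N$ matrix $\psi$, put
$$\|\psi\|_0^2=\mathbb E|\psi|^2,\qquad \|\psi\|_1^2=\|\psi\|_0^2+\|D\psi\|_0^2,$$
where $D\psi$ carries the Hilbert–Schmidt norm. Let $\mathbb E_F$ integrate out $(B_a)_{a\in F}$. The Gaussian Poincaré inequality gives
$$\|\psi-\mathbb E_F\psi\|_0^2\le\sum_{a\in F}\|D^a\psi\|_0^2.\tag{8}$$

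**Lemma 7.** For $t\le T$ and all Cameron–Martin directions $\xi$,
$$\sum_e|D_\xi Q_e(t)|^2\le\frac{C_T}N|\xi|^2.\tag{9}$$
The same bound holds for a solution of (7) run from a deterministic point for time at most $T$. If $U$ is $Q_e(t)$, $\bar Q_e(t)$ or the adjoint of either, then
$$\|U\psi\|_1+\|\psi U\|_1\le C_T\|\psi\|_1.\tag{10}$$

*Proof.* The solutions are Malliavin differentiable, because the coefficients are smooth and the state space is compact. Shifting the noise by $\tau\xi$ adds $\tau\sqrt{2/N}\,\dot\xi_e$ to the drift. So (4), (5), the bound $\|J\|_{\ell^2\to\ell^2}\le16$ and Gronwall's lemma give (9). The argument for (7) is the same.

Next, $D_\xi U=Y(\xi)U$, where $Y$ is a linear map into $\mathfrak g$ of operator norm at most $C_TN^{-1/2}$. Hence the map $\xi\mapsto(D_\xi U)\psi$ has squared Hilbert–Schmidt norm at most
$$\frac{C_T}N\sum_\alpha|T_\alpha U\psi|^2=C_T\gamma|\psi|^2.$$
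The product rule now bounds $\|U\psi\|_1$. Taking adjoints bounds $\|\psi U\|_1$. ∎

### 4.2 Proof of Proposition 6 in case (B)

We first show that most singular values of $m_e$ become small, and then that the largest one does.

**Step 1: decay in normalized trace.** Let $f_e$ be the Haar density of $\bar Q_e(t)$, and put
$$H_e=N^{-2}\int f_e\log f_e,\qquad I_e=N^{-3}\int\frac{|\nabla f_e|^2}{f_e},\qquad y_e=\operatorname{tr}\big((m_e^*m_e)^2\big).$$
We claim that
$$I_e\ge4\gamma^2y_e.\tag{11}$$

Drop the index $e$, and let $\sigma_i\in[0,1]$ be the singular values of $m$. The function $\phi(U)=\langle mm^*m,U\rangle$ satisfies $\Delta\phi=-N\gamma\phi$, so
$$N^2\gamma y=\int\langle\nabla f,\nabla\phi\rangle\le(N^3I)^{1/2}\big(\mathbb E|\nabla\phi|^2\big)^{1/2}.$$
We have $|\nabla\phi|=|\Pi(mm^*mU^*)|$. The projection $\Pi$ annihilates the Hermitian part of $mm^*mU^*$, whose mean is $(mm^*)^2$. By Jensen's inequality,
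$$\mathbb E|\nabla\phi|^2\le|mm^*m|^2-|(mm^*)^2|^2=\sum_i\sigma_i^6(1-\sigma_i^2)\le\tfrac14Ny.$$
This proves (11).

The Fokker–Planck equation for (7) and integration by parts give
$$H_e'=-I_e+\gamma N^{-1}\langle\bar A_e,m_e\rangle.$$
By Hölder's inequality for traces and the arithmetic–geometric mean inequality, $N^{-1}\langle\bar A_e,m_e\rangle\le\frac14\sum_aJ_{ea}y_a$. So (11) yields
$$H_e'\le-I_e+\frac1{16\gamma}\sum_aJ_{ea}I_a.$$
The matrix $J/(16\gamma)$ has row sums $h/(4\gamma)\le1-\varepsilon$. The log-Sobolev inequality for Haar measure gives $H_e\le6I_e$.

Put $\delta=\varepsilon/12$ and $V_e=\int_1^\tau e^{\delta t}I_e\,dt$. Integrating $(e^{\delta t}H_e)'$ over $[1,\tau]$ and using $H_e\ge0$ gives
$$(1-\varepsilon/2)V_e\le e^\delta H_e(1)+(1-\varepsilon)\max_aV_a.$$
By Lemma 3, $\max_eV_e\le C/\varepsilon$ for every $\tau$. Thus $\int_s^\infty y_e\,dt\le C\varepsilon^{-1}e^{-\delta s}$ for $s\ge1$.

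Let $\alpha_e=\operatorname{tr}\big((\bar A_e^*\bar A_e)^{1/2}\big)$ be the normalized trace norm of the field. A staple that contains the edge $a$ contributes at most $|\beta|y_a^{1/4}$ to it. Hence
$$\max_e\int_s^{s+T}\alpha_e\,dt\le C_{\varepsilon,T}\,e^{-\delta s/4}.\tag{12}$$

**Step 2: decay in operator norm.** On $[s,s+T]$, let $U$ solve (7) with field $A=\bar A_e$, from a deterministic point at time $s$. Put $k(t)=\mathbb EU(t)$. Let $k^\star(t)$ be the supremum of $\|k(t)\|$ over all $e$ and all starting points. By the Markov property, $\|m_e\|\le k^\star$ for every $e$. Hence $\|A\|\le h(k^\star)^3$.

Itô's formula gives
$$k'=-\gamma k+\tfrac12\big(A-\mathbb E[UA^*U]\big)-\tfrac12\mathbb E\big[\operatorname{tr}(AU^*-UA^*)\,U\big].$$
The last term has norm at most $\alpha_e$. By (8) and Lemma 7, $\mathbb E|u^*(U-k)v|^2\le C_T/N$ for all deterministic unit vectors $u,v$. Expand $A^*$ in its singular value decomposition and apply Cauchy–Schwarz to each rank-one term. This gives
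$$\big\|\mathbb E[(U-k)A^*(U-k)]\big\|\le C_T\alpha_e.$$
Consequently
$$\big\|k'+\gamma k-\tfrac12(A-kA^*k)\big\|\le C_T\alpha_e.$$

The function $\|k\|$ is Lipschitz. At a point of differentiability, choose unit vectors with $kv=\|k\|u$ and $k^*u=\|k\|v$. Then $\|k\|'=\operatorname{Re}(u^*k'v)$ and $u^*kA^*kv=\|k\|^2\,\overline{u^*Av}$. So, almost everywhere,
$$\|k\|'\le-\gamma\|k\|+\tfrac h2(k^\star)^3\big(1-\|k\|^2\big)+C_T\alpha_e.$$

Since $h\le4\gamma$, the function $\varphi(t)=e^{-\gamma(t-s)/2}$ satisfies $\varphi'\ge-\gamma\varphi+\frac h2\varphi^3(1-\varphi^2)$. Wherever $\|k\|>\varphi$, it follows that
$$(\|k\|-\varphi)'\le6(k^\star-\varphi)_++C_T\alpha_e.$$
At time $s$ we have $\|k\|=\varphi=1$. Integrate, take the supremum over $e$ and the starting point, and apply Gronwall's lemma with (12). This gives
$$r(s+T)\le e^{-T/6}+C_{\varepsilon,T}\,e^{-\delta s/4}.$$
Let $s\to\infty$ and then $T\to\infty$. ∎

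### 4.3 Proof of Proposition 6 in case (C)

Identify $SU(2)$ with the unit sphere $S^3$ in the quaternions $\mathbb R^4$. Both $m_e$ and $\bar A_e$ are quaternions, and their operator norms equal their Euclidean norms. Equation (7) has generator $\frac14\Delta_{S^3}+\nabla(A\cdot x)\cdot\nabla$.

Suppose that $\|A(t)\|\le z\le4$ for all $t\ge s$, where $s>0$. We claim that, for an absolute constant $K$,
$$\|\mathbb EU(t)\|\le M(z)+2Ke^{-(t-s)/(4K)}.\tag{13}$$

Let $f$ be the density of $U(t)$ with respect to surface measure. Let $F(t,u,\theta)$ be the probability of the cap with centre $u\in S^3$ and angular radius $\theta$. Primes will denote derivatives in $\theta$.

The boundary $\Sigma$ of the cap consists of the points $u\cos\theta+\omega\sin\theta$, with $\omega$ a unit vector orthogonal to $u$. Its outward normal is $\mathbf n=-u\sin\theta+\omega\cos\theta$. Differentiating the cap gives
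$$F'=\int_\Sigma f,\qquad F''=\int_\Sigma\partial_{\mathbf n}f+2\cot\theta\,F',\qquad \nabla_uF=\int_\Sigma f\,\omega.$$
The Fokker–Planck equation gives $\partial_tF=\int_\Sigma(\frac14\partial_{\mathbf n}f-f\,A\cdot\mathbf n)$. Therefore
$$4\partial_tF=F''+\big(4(A\cdot u)\sin\theta-2\cot\theta\big)F'-4\cos\theta\;A\cdot\nabla_uF.\tag{14}$$

Put $\mathcal M=\partial_\theta^2+(4z\sin\theta-2\cot\theta)\partial_\theta$. Let $F_z(\theta)$ be the $\nu_z$-probability of the cap of radius $\theta$ centred at $\mathbf 1$. Since $F_z'\propto e^{4z\cos\theta}\sin^2\theta$, we have $\mathcal MF_z=0$. Define
$$K=1+\cosh(17\pi/2),\qquad \chi(\theta)=K-\cosh\big(17(\theta-\pi/2)\big).$$
Then $1\le\chi<K$. Also $\cot\theta\,\chi'\ge0$ and $4z\le16$, so $\mathcal M\chi\le-1$. Hence
$$\bar F=F_z+e^{-(t-s)/(4K)}\chi\quad\text{satisfies}\quad 4\partial_t\bar F>\mathcal M\bar F.$$

We have $F<\bar F$ at $t=s$, and also whenever $\theta\in\{0,\pi\}$. At a first point of contact we would have
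$$\nabla_uF=0,\qquad F'=\bar F'\ge0,\qquad F''\le\bar F'',\qquad \partial_tF\ge\partial_t\bar F.$$
But (14) would then give $4\partial_tF\le\mathcal M\bar F<4\partial_t\bar F$, a contradiction. So $F<\bar F$ for all $t\ge s$. Since $u\cdot\mathbb EU=-1+\int_0^\pi F\sin\theta\,d\theta$, this proves (13).

Let $h_1=(1-\varepsilon)h_G$ and $r_\infty=\limsup_{t\to\infty}r(t)$. Because $\|\bar A_e(t)\|\le h_1r(t)^3$, (13) and the continuity of $M$ give $r_\infty\le M(h_1r_\infty^3)$. If $r_\infty>0$, then $z=h_1r_\infty^3$ satisfies $z/M(z)^3\le h_1<h_G$. This contradicts the definition of $h_G$. ∎

## 5. Proof of Theorem 1(B) and (C)

### 5.1 A comparison that is uniform in $N$

A gradient can be concentrated on matrices of low rank, so a comparison of $Q$ and $\bar Q$ in normalized Hilbert–Schmidt norm would be too weak. For a bounded random matrix $Z$ we use instead the seminorm
$$[Z]=\sup_{\|\psi\|_1\le1}\max\big(\|Z\psi\|_0,\|Z^*\psi\|_0\big).$$
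For $U$ as in Lemma 7,
$$[UZ]+[ZU]\le C_T[Z],\qquad [\Pi Z]\le2[Z].\tag{15}$$
The first bound follows from (10). For the second, note that $[\,\cdot\,]$ is invariant under conjugation by deterministic unitaries, and that $(\operatorname{tr}Z)\mathbf 1$ is an average of such conjugates of $Z$.

**Lemma 8.** Let $Z_1,\dots,Z_n$ have mean zero and satisfy $\|Z_j\|\le2$. Suppose that $Z_j$ depends only on $(B_a)_{a\in F_j}$, where the sets $F_j$ are disjoint. Then $[\sum_jZ_j]\le4\sqrt n$.

*Proof.* Write $\mathbb E_j=\mathbb E_{F_j}$ and $\Delta_j=1-\mathbb E_j$. These are commuting orthogonal projections. By (8), $\sum_j\|\Delta_j\psi\|_0\le\sqrt n\,\|D\psi\|_0$. Therefore
$$\Big\|\sum_jZ_j\Delta_j\psi\Big\|_0\le2\sqrt n\,\|\psi\|_1.$$

The matrix $Z_j\mathbb E_j\psi$ lies in the range of $\Delta_j$. For $i\ne j$, the projection $\Delta_j$ commutes with multiplication by $Z_i$. So for $i\ne j$,
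$$\mathbb E\langle Z_i\mathbb E_i\psi,Z_j\mathbb E_j\psi\rangle=\mathbb E\langle Z_i\mathbb E_i\Delta_j\psi,Z_j\mathbb E_j\Delta_i\psi\rangle\le4\|\Delta_i\psi\|_0\|\Delta_j\psi\|_0.$$
Adding the diagonal terms gives $\|\sum_jZ_j\mathbb E_j\psi\|_0^2\le4n\|\psi\|_1^2$. The same argument applies to the adjoints. ∎

**Lemma 9.** For $t\le T$, $\ \eta(t):=\max_e[Q_e(t)-\bar Q_e(t)]\le C_Tn^{-1/2}$.

*Proof.* Let $\bar w_e=\Pi(\bar A_e\bar Q_e^*)$. By (5),
$$\bar Q_e(t)-Q_e(t)=Q_e(t)\int_0^tQ_e^*(\bar w_e-w_e)\bar Q_e\,ds.$$
Decompose
$$w_e-\bar w_e=\Pi\big(A_e(Q)Q_e^*-A_e(\bar Q)\bar Q_e^*\big)+\Pi\big((A_e(\bar Q)-\bar A_e)\bar Q_e^*\big).$$
In the first term, replace the four factors of each plaquette one at a time. By (15), this term has seminorm at most $C_T\eta(s)$.

By independence, $A_e(\bar Q)-\bar A_e$ is $\beta$ times a sum of $n$ centred staples, and these depend on disjoint sets of noises. By Lemma 8 and (15), the second term has seminorm at most $C_T|\beta|\sqrt n\le C_Tn^{-1/2}$.

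Thus $\eta(t)\le C_T\int_0^t(\eta(s)+n^{-1/2})\,ds$, and Gronwall's lemma applies. ∎

### 5.2 The averaged Hessian

**Lemma 10.** Let $t\le T$, and let $X_e$ be random elements of $\mathfrak g$ with $\|X_e\|_1<\infty$. Regard $X$ as a tangent vector at $Q(t)$. Then
$$\frac1N\big|\mathbb E\operatorname{Hess}S(X,X)\big|\le16\,r(t)\sum_e\|X_e\|_0^2+\frac{C_T}{\sqrt n}\sum_e\|X_e\|_1^2.$$

*Proof.* The quantity $N^{-1}\operatorname{Hess}S(X,X)$ is $\beta$ times a sum over plaquettes $p$ and ordered pairs $e,e'\in p$, where $e=e'$ is allowed. Each term is $\pm\operatorname{Re}\operatorname{Tr}$ of the plaquette word with $X_e$ and $X_{e'}$ inserted. Given any link $U$ of the word, cyclicity lets us write the trace as $\operatorname{Tr}(\phi U\psi)$, where $\phi$ and $\psi$ each contain exactly one inserted factor. We estimate each term in three steps.

*Replace $Q$ by $\bar Q$.* Do this for the four links one at a time. By Lemma 9 and (10), the expectation changes by at most $C_Tn^{-1/2}\|X_e\|_1\|X_{e'}\|_1$. Since $J$ has row sums at most $16$, the total error is at most $C_Tn^{-1/2}\sum_e\|X_e\|_1^2$.

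*Replace one link by its mean.* Choose an edge $a\in p\setminus\{e,e'\}$. Let $Z$ be $\bar Q_a-m_a$ or its adjoint, according to the orientation of $a$ in $p$. Then
$$\mathbb E\operatorname{Tr}\big((\mathbb E_a\phi)Z(\mathbb E_a\psi)\big)=0.$$
The other three links are unitary and do not depend on $B_a$. By (8),
$$
\begin{aligned}
|\mathbb E\operatorname{Tr}(\phi Z\psi)|&\le2\|D^aX_e\|_0\|X_{e'}\|_0+2\|X_e\|_0\|D^aX_{e'}\|_0\\
&\le\sqrt n\,\big(\|D^aX_e\|_0^2+\|D^aX_{e'}\|_0^2\big)+n^{-1/2}\big(\|X_e\|_0^2+\|X_{e'}\|_0^2\big).
\end{aligned}
$$
A pair of distinct edges $(e,a)$ determines $p$. So in the sum over all terms, each $\|D^aX_e\|_0^2$ occurs at most $8$ times, while each $\|X_e\|_0^2$ occurs at most $8n$ times. Since $|\beta|\le4/n$, the total error is at most $32n^{-1/2}\sum_e\|X_e\|_1^2$.

*Bound what remains.* Each remaining term contains a factor $m_a$ or $m_a^*$, so its expectation is at most $r(t)\|X_e\|_0\|X_{e'}\|_0$ in absolute value. The total is at most $4h\,r(t)\sum_e\|X_e\|_0^2$. ∎

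### 5.3 Contraction and the log-Sobolev inequality

By Proposition 6 we can choose $T$, depending only on $\varepsilon$, such that
$$\int_0^T\Big(\frac1{24}-16r(t)\Big)dt\ge1.$$
Let $f$ be smooth and put $g=P_{T-t}f$. Let $(\partial_i)$ be a right-invariant orthonormal frame on $G^{\mathcal E}$. The symmetric part of $\partial_i\partial_jg$ is the Hessian, and its antisymmetric part is $\frac12[\partial_i,\partial_j]g$. Hence
$$\sum_{i,j}(\partial_i\partial_jg)^2=|\operatorname{Hess}g|^2+N\kappa|\nabla g|^2.$$
Define
$$\Phi(t)=\mathbb E|\nabla g|^2(Q(t)),\qquad \Psi(t)=\frac1N\,\mathbb E\sum_{i,j}(\partial_i\partial_jg)^2(Q(t)).$$
Then $\Psi\ge\kappa\Phi\ge\Phi/12$. For $X=\nabla g(Q(t))$, the chain rule and (9) give
$$\sum_e\|X_e\|_1^2\le\Phi+C_T\Psi\le(12+C_T)\Psi.$$
By Bochner's formula and Lemma 10,
$$\tfrac12\Phi'=\Psi-\frac1N\mathbb E\operatorname{Hess}S(X,X)\ge\big(1-C_Tn^{-1/2}\big)\Psi-16r(t)\Phi.$$

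Choose $d_0$ so that $C_Tn^{-1/2}\le\frac12$ for $d\ge d_0$. Then $\frac12\Phi'\ge(\frac1{24}-16r)\Phi$, so $\Phi(T)\ge e^2\Phi(0)$. Since $q$ was arbitrary,
$$|\nabla P_Tf|^2\le e^{-2}P_T|\nabla f|^2.$$
By (F3), $P_T$ contracts $W_2$ by the factor $e^{-1}$.

It is known that such a contraction, together with a lower curvature bound, implies a log-Sobolev inequality [Wa]. We give the argument to track the constants. By Lemma 4, $\operatorname{Ric}-\operatorname{Hess}S\ge-16N$. So (F1) gives $I(\nu P_t)\le e^{32t}I(\nu)$ for any $\nu$ with a smooth positive density. By the triangle inequality and (F2),
$$(1-e^{-1})W_2(\nu,\mu_L)\le W_2(\nu,\nu P_T)\le\frac{Te^{16T}}N\sqrt{I(\nu)}.$$
The HWI inequality now gives
$$H(\nu)\le W_2(\nu,\mu_L)\sqrt{I(\nu)}+8N\,W_2(\nu,\mu_L)^2\le\frac{C_T}NI(\nu).$$
This is LSI($\lambda$) with $\lambda=1/(2C_T)$, which depends only on $\varepsilon$. ∎

## 6. Proof of Theorem 1(D)

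The function $z/M(z)^3$ is continuous on $(0,\infty)$ and tends to infinity as $z\to\infty$. Since $h>h_G$, there is $z>0$ with $z=hM(z)^3$.

Let $\nu=\nu_z^{\otimes\mathcal E}$. Under $\nu$, the staples of an edge are independent and have mean $M(z)^3\mathbf 1$. So $A_e$ has mean $z\mathbf 1$, and $\mathbb E_\nu|A_e-z\mathbf 1|^2\le\beta^2nN$. Therefore
$$I(\nu)=N^2\sum_e\mathbb E_\nu\big|\Pi\big((z\mathbf 1-A_e)Q_e^*\big)\big|^2\le\frac{|\mathcal E|N^3h^2}n.$$

Gauge invariance gives $\mu_L(Q_e)=0$. Comparing means shows that $W_2(\nu,\mu_L)^2\ge|\mathcal E|\,N\,M(z)^2$.

If LSI($\lambda$) holds, then (F1) and (F2) give $W_2(\nu,\mu_L)^2\le I(\nu)/(\lambda N)^2$. Hence $\lambda\le h/(M(z)\sqrt n)$. ∎

## 7. Proof of Theorem 2

We use the finite-speed-of-propagation method (see [GZ]), with (5) keeping the constants independent of $N$. For every $\beta$, the dynamics on $\mathbb Z^d$ is well posed and every limit point of $(\mu_L)$ is invariant [SZZ, Proposition 3.4 and Theorem 3.5].

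**Parts 1 and 2.** Since $|S|\le CN^2L^d$, Lemma 3 gives $H(\delta_qP_1)\le CN^2L^d$ on the torus. By (F1) and (F2), and by the diameter bound when $t\le1$,
$$W_2(\delta_qP_t,\mu_L)^2\le CNL^de^{-2\lambda t}\qquad\text{for all }q\text{ and }t\ge0.\tag{16}$$

Let $\mathcal B_k$ be the ball of radius $k$, in the edge adjacency graph, around a fixed edge at the origin. Suppose that two processes have the same initial values and noises on $\mathcal B_{2k}$, and that both satisfy (3) there. Iterating (4) and (5) $k$ times gives
$$\rho(Q_e(t),Q_e'(t))\le2\pi\sqrt N\,\frac{(4ht)^k}{k!}\le2\pi\sqrt N\,e^{11ht-k}\qquad(e\in\mathcal B_k).\tag{17}$$

Take $k=\lceil(11h+1)t\rceil+1$ and $L=10k+10$, so that $\mathcal B_{2k+1}$ embeds in the torus. Given initial configurations $q,q'$ on $\mathbb Z^d$, compare each solution with a torus solution by (17). Compare the two torus solutions by (16). The edges outside $\mathcal B_k$ have total weight at most $Ce^{-ck}$. We obtain
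$$\sup_{q,q'}\mathcal W(\delta_qP_t,\delta_{q'}P_t)\le C\sqrt Ne^{-ct}.$$
By convexity, the same bound holds for any two initial laws. This proves uniqueness of the invariant measure and part 2. Compactness then gives $\mu_L\to\mu$, and this limit is a Gibbs measure.

Any Gibbs measure is invariant for the dynamics in a finite box with frozen exterior. Letting the box grow and using (17) shows that it is invariant for $P_t$. It therefore equals $\mu$.

**Part 3.** Let $L\to\infty$ in (1). The real and imaginary parts of $\operatorname{tr}Q_\ell$ each have squared gradient at most $|\ell|^2/N$. The Poincaré inequality $\operatorname{Var}_\mu f\le\mu(|\nabla f|^2)/(\lambda N)$, which follows from (1), gives the variance bound.

**Part 4.** On a large torus,
$$\operatorname{Cov}_{\mu_L}(f,g)=\frac1N\int_0^\infty\mu_L\big(\langle\nabla f,\nabla P_tg\rangle\big)\,dt.$$
By the Poincaré inequality and the spectral theorem, the integrand is at most $e^{-\lambda t}\|f\|_*\|g\|_*$ in absolute value.

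By (4) and (5),
$$\sup|\nabla_eP_tg|\le\sum_a(e^{tJ})_{ea}\sup|\nabla_ag|.$$
The entries of $J^j$ between the two supports vanish for $j<R$. So the integrand is also at most
$$\sum_{j\ge R}\frac{(4ht)^j}{j!}\,\|f\|_*\|g\|_*\le e^{11ht-R}\|f\|_*\|g\|_*.$$

Split the integral at $\tau=R/(\lambda+11h)$. Then
$$\int_0^\infty\min\big(e^{-\lambda t},e^{11ht-R}\big)\,dt\le\Big(\tau+\frac1\lambda\Big)e^{-\lambda\tau}\le\frac2\lambda e^{-\lambda\tau/2}.$$
Letting $L\to\infty$ completes the proof. ∎

## References

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[CNS] S. Cao, R. Nissim, S. Sheffield, Dynamical approach to area law for lattice Yang–Mills, arXiv:2509.04688.

[DZ] J.-M. Drouffe, J.-B. Zuber, Strong coupling and mean field methods in lattice gauge theories, *Phys. Rep.* 102 (1983).

[GW] D. Gross, E. Witten, Possible third-order phase transition in the large-$N$ lattice gauge theory, *Phys. Rev. D* 21 (1980).

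[GZ] A. Guionnet, B. Zegarlinski, Lectures on logarithmic Sobolev inequalities, *Séminaire de Probabilités* XXXVI, 2003.

[Ku] K. Kuwada, Duality on gradient estimates and Wasserstein controls, *J. Funct. Anal.* 258 (2010).

[LY] P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986).

[MMM] V. Moncrief, A. Marini, R. Maitra, Orbit space curvature as a source of mass in quantum gauge theory, *Ann. Math. Sci. Appl.* 4 (2019).

[Ni] R. Nissim, $U(N)$ lattice Yang–Mills in the 't Hooft regime, arXiv:2510.22788.

[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[OS] K. Osterwalder, E. Seiler, Gauge field theories on a lattice, *Ann. Phys.* 110 (1978).

[OV] F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).

[PS] J. Piazza, H. Shen, Log-Sobolev inequality for 2D $SU(N)$ lattice gauge theory at all couplings, arXiv:2610.35286.

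[Sh] H. Shen, Anisotropic lattice Yang–Mills: mass gap at semi-strong couplings, arXiv:2611.39042.

[Si] I. M. Singer, The geometry of the orbit space for non-abelian gauge theories, *Phys. Scripta* 24 (1981).

[Sz] A.-S. Sznitman, Topics in propagation of chaos, *Lecture Notes in Math.* 1464, Springer, 1991.

[SZZ] H. Shen, R. Zhu, X. Zhu, A stochastic analysis approach to lattice Yang–Mills at strong coupling, *Comm. Math. Phys.* 400 (2023), 805–851; arXiv:2204.12737.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[Wa] F.-Y. Wang, Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature, *Potential Anal.* 53 (2020).

[Wd] S. Wadia, $N=\infty$ phase transition in a class of exactly soluble model lattice gauge theories, *Phys. Lett. B* 93 (1980).
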